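\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEh}{\widehat{\mathcal{E}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Why the threshold states of $p$-spin glasses are unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari and Ricci-Tersenghi proposed that the threshold states of
discontinuous mean-field spin glasses, computed with one step of
replica symmetry breaking (1RSB), are always unstable. The evidence
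has come from solving particular models. We prove the statement
without solving the 1RSB equations, by showing that a stable or
marginal solution cannot lie at the threshold. For fully connected
models the proof covers every mixture of interactions, every even spin
distribution and every positive temperature, and shows that the pure
spherical model is the only exception. For diluted $p$-spin models it
covers every $p\ge3$, with any fixed connectivity at positive
temperature and with general degree distributions at zero temperature.
\end{abstract}

\section{Introduction and main results}

Below its dynamical temperature, a discontinuous mean-field spin glass
has exponentially many metastable states. Their free-energy density
$f$ and complexity $\Sigma$ are computed from the 1RSB free energy
$\phi(m)$ at fixed Parisi parameter $m$ \cite{Monasson}. With
$\Phi=-\beta m\phi$,
\begin{equation}
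-\beta f=\frac{d\Phi}{dm}\,,\qquad \Sigma=\Phi+\beta mf\,,\qquad
d\Sigma=\beta m\,df\,.
\end{equation}
Lowering $m$ selects higher and more numerous states, until $df/dm$
vanishes. This defines the threshold $f_{\rm d}$. A separate
calculation gives a stability parameter $\Lambda$, such that the
solution is unstable to further symmetry breaking when $\Lambda>1$
\cite{Gardner,MR03}. The marginal point $\Lambda=1$ defines
$f_{\rm G}$.

In the pure spherical model $f_{\rm G}=f_{\rm d}$, and the states at
this level govern aging \cite{CK,CS}. Montanari and Ricci-Tersenghi
\cite{MR03} argued that this is an accident, and that in general
$f_{\rm G}<f_{\rm d}$. They checked it numerically for the Ising
3-spin model, fully connected and, at $T=0$, with fixed connectivity
from 3 to 20. They conjectured it for Poissonian connectivity. The
Poissonian case was then studied by population dynamics and by an
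expansion near the dynamical transition \cite{MPR}, and three fixed
connectivities were treated numerically at $T>0$ \cite{MR04}. The fully
connected model was examined further in Refs.~\cite{CLR,Rizzo}.

Rigorous work has mostly addressed equilibrium. Zhou \cite{Zhou} gives
a proof of the Gardner transition of the Ising $p$-spin model, and
Bartha, Sun and Zhang \cite{BSZ} prove that the 1RSB ground-state
energy of a diluted model is wrong beyond its instability. Where $\Phi$
is the growth rate of the $m$-th moment of the partition function
\cite{Talagrand,NH}, H\"older's inequality gives $df/dm\le0$. This does
not apply to the states of positive complexity, among which the
threshold lies. To our knowledge the inequality $f_{\rm G}<f_{\rm d}$
has had no general derivation.

In this paper we prove that nontrivial 1RSB solutions satisfy
\begin{equation}
\Lambda\le1\quad\Longrightarrow\quad\frac{df}{dm}<0\,.
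\label{main}
\end{equation}
Thus {\em every threshold point has $\Lambda>1$ strictly}. Along a
branch that starts in the stable region, $f$ and $\Sigma$ are still
growing when the marginal point is reached, so that
$f_{\rm G}<f_{\rm d}$. We establish (\ref{main}) in three settings.
\begin{itemize}
\item[(I)] Fully connected models with any mixture of $p$-spin
interactions and any even single-spin measure, for $T>0$ and $0<m<1$.
There is exactly one exception: the pure spherical model at
$\Lambda=1$, where $df/dm=0$.
\item[(II)] The diluted $\pm J$ Ising $p$-spin model (XORSAT) at $T=0$,
for any $p\ge3$ and any degree distribution of finite variance that
allows some degree $\ge3$. Here $f$ is the energy and $m$ is replaced
by $\mu=\lim\beta m\in(0,\infty)$. This includes the Poissonian case.
\item[(III)] The same model with any fixed connectivity $d\ge3$, for
any $p\ge3$, $T>0$ and $0<m<1$.
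\end{itemize}
In cases (I) and (III) we also show that a branch cannot turn back in
$m$ while $\Lambda\le1$. Spinodal points are therefore strictly
unstable too.

These are theorems about the 1RSB equations, by which $f_{\rm G}$ and
$f_{\rm d}$ are defined. In cases (II) and (III) they apply to
differentiable branches of solutions, in the sense specified in
Secs.~\ref{sec:zero} and \ref{sec:finite}; we do not prove that every
branch is differentiable. We make no claim about the dynamics, or about
the solution that replaces 1RSB above $f_{\rm G}$, which need not be
the fully broken one \cite{CLR,Rizzo}.

The idea is that $-\beta\,df/dm=\Phi''$ is formally the variance of the
free energy among the states. It is a susceptibility of the auxiliary
model whose configurations are the cavity fields \cite[Ch.~19]{MM}, and
it can lose its sign only after that model has become unstable. We show
that no mode of the auxiliary model does so before the replicon. In
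Sec.~\ref{sec:full} this takes the form of an explicit sum of squares.
In Secs.~\ref{sec:zero} and \ref{sec:finite} we switch on the
correlations of the auxiliary model continuously. That device is due to
Watanabe and Fukumizu \cite{WF}, who used it for the Bethe free energy
of a finite graph.

\section{Infinite connectivity}
\label{sec:full}

Consider a centered Gaussian Hamiltonian with covariance
$N\xi(\sigma\cdot\sigma'/N)$, where $\xi(q)=\sum_{p\ge2}c_pq^p$ is a
nonzero polynomial with $c_p\ge0$. The spins have an even a priori
measure $\rho(d\sigma)$ and obey $\sum_i\sigma_i^2=N$. Ising spins
correspond to $\rho=\delta_1+\delta_{-1}$, and the spherical model to a
flat or Gaussian $\rho$. The 1RSB action, with overlap $q>0$ inside a
state and zero between states, is
\begin{align}
\Phi&=\log\int\!\frac{dh}{\sqrt{2\pi\lambda}}\,
e^{-h^2/2\lambda+mg(h)}-mc+\frac{m(1-m)}{2}\,\Theta
+\frac{m\beta^2\xi(1)}{2}\,,\label{action}\\
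g(h)&=\log\int\!\rho(d\sigma)\,e^{h\sigma+(c-\lambda/2)\sigma^2},\qquad
\lambda=\beta^2\xi'(q),\qquad\Theta=\beta^2[q\xi'(q)-\xi(q)]\,.
\label{gdef}
\end{align}
It has to be made stationary in $\lambda$ and in the multiplier $c$.
For Ising spins $c$ drops out and we set $c=0$. We assume that
(\ref{action}) is finite near the point considered. Then $g$ grows at
most quadratically, and the integrations by parts below are legitimate.

Let $\<\cdot\>$, $\Var$ and $\Cov$ refer to the normalized weight of
$h$ in (\ref{action}), and $\Var_h$ to that of $\sigma$ in
(\ref{gdef}). Put $s=g''+g'^2=\partial_cg$. Since $d\Theta/d\lambda=q$,
\begin{equation}
\Phi_\lambda=\tfrac12m(1-m)\big(q-\<g'^2\>\big)\,,\qquad
\Phi_c=m\big(\<s\>-1\big)\,.
\end{equation}
The replicon gives the stability parameter \cite{Gardner,MR03}
\begin{equation}
\Lambda=\beta^2\xi''(q)\,R\,,\qquad R=\<g''^2\>\,.
\end{equation}

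We compute the Hessian of $\Phi$ in all three variables. For a function
$O(h)$ built from $g$, the heat equation gives
\begin{equation}
\partial_\lambda\<O\>=\big\<\tfrac12O''+mg'O'-\tfrac12\partial_cO\big\>
-\tfrac12m(1-m)\,\Cov(g'^2,O)\,.
\end{equation}
With $\alpha=m(1-m)/2$, at a solution we find
\begin{align*}
\Phi_{mm}&=\Var\,g-\Theta,&
\Phi_{\lambda\lambda}&=\alpha\Big[\frac{1-\Lambda}{\beta^2\xi''}
+2(1-m)\<g'^2g''\>+\alpha\Var(g'^2)\Big],\\
\Phi_{m\lambda}&=-\alpha\,\Cov(g,g'^2),&
\Phi_{\lambda c}&=-\alpha\big[2\<g's'\>+m\,\Cov(s,g'^2)\big],\\
\Phi_{mc}&=m\,\Cov(g,s),&
\Phi_{cc}&=m\<\Var_h\sigma^2\>+m^2\Var\,s\,.
\end{align*}
For a direction $(\dot m,\dot\lambda,\dot c)$ set
$A=-\alpha\dot\lambda$, $C=m\dot c$ and $U=\dot mg+Ag'^2+Cs$. At given
$h$, the variance of $\sigma$ is $g''$ and its covariance with
$\sigma^2$ is $s'$. The Hessian form is therefore
\begin{equation}
\mathcal{Q}=\Var\,U+\frac1m\big\<\Var_h(2Ag'\sigma+C\sigma^2)\big\>
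+\frac{\alpha(1-\Lambda)}{\beta^2\xi''}\dot\lambda^2-\Theta\,\dot m^2\,.
\label{hess}
\end{equation}
Along a curve of solutions, $\mathcal{Q}=-\beta\dot m\dot f$.

For $\Lambda\le1$, only the last term of (\ref{hess}) is negative. To
absorb it, introduce $D=g''+(mg'-h/\lambda)g'$. Integration by parts
gives $\<OD\>=-\<O'g'\>$, whence $\<D\>=0$ and
\begin{equation}
\Cov(U,D)=-\dot mq-2A\<g'^2g''\>-C\<g's'\>\,,\qquad
\Var\,D=R+\frac q\lambda-m\<g'^2g''\>\,.
\end{equation}
Choose $a=\dot m\lambda q/(q+\lambda R)$. Expanding the squares, one
checks that
\begin{equation}
\boxed{\;\mathcal{Q}=\Var(U+aD)
+\frac1m\big\<\Var_h[(2A+ma)g'\sigma+C\sigma^2]\big\>
+\frac{\alpha(1-\Lambda)}{\beta^2\xi''}\dot\lambda^2
+\Xi\,\dot m^2\;}
\label{sos}
\end{equation}
with $\Xi=\lambda q^2/(q+\lambda R)-\Theta$. Since
$\lambda R=\Lambda\xi'/\xi''$, we can write
\begin{equation}
\Xi=\beta^2\Big[\xi-\frac{q\xi'^2}{\xi'+q\xi''}\Big]
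+\lambda q^2\Big[\frac1{q+\Lambda\xi'/\xi''}-\frac1{q+\xi'/\xi''}\Big].
\end{equation}
The first bracket is nonnegative because
$(\sum pc_pq^p)^2\le\sum c_pq^p\sum p^2c_pq^p$, with equality only for
a pure model. The second has the sign of $1-\Lambda$. Hence for
$\Lambda\le1$ every term of (\ref{sos}) is nonnegative.

Suppose that $\Lambda\le1$ and $\mathcal{Q}=0$. The second term of
(\ref{sos}) forces $C=0$ and $2A+ma=0$. If $\dot m=0$, the whole
direction vanishes. The Hessian in $(\lambda,c)$, or in $\lambda$ alone
for Ising spins, is thus positive definite. The solution is locally a
smooth function of $m$, and there is no spinodal.

If $\dot m\ne0$, then $\Xi=0$, so the model is pure and $\Lambda=1$.
Moreover $U+aD$ is constant, which expresses $g$ as a polynomial in
$h$, $g'$ and $g''$. Now $e^g$ is an entire function of order at most
two, so $g'$ is meromorphic, and therefore so is $g$. The derivative of
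a meromorphic function has no residues, so $e^g$ has no complex zeros.
By Hadamard's theorem $g=\chi h^2/2+{\rm const}$. Thus $\rho$ is
Gaussian, and the model is spherical.

Conversely, take the pure spherical model at $\Lambda=1$, with
$\dot m=1$, $C=0$ and $A=-ma/2$. The equation $q=\<g'^2\>$ gives
$1/a=2/\lambda-m\chi$, which makes $U+aD$ constant. This direction is
then in the kernel of $\mathcal{Q}\ge0$, so $df/dm=0$. This proves (I),
together with the explicit bound $-\beta\,df/dm\ge\Xi$.

\section{Finite connectivity at zero temperature}
\label{sec:zero}

We turn to $\mathcal{H}=-\sum J_{i_1\dots i_p}\sigma_{i_1}\cdots
\sigma_{i_p}$, with random signs $J=\pm1$, on a random hypergraph. We
call the interactions clauses. Seen from a uniformly chosen link $\ell$
between a spin and a clause, the factor graph is a Galton--Watson tree.
We write $\E$ for the average over this tree and $d$ for the degree of
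the spin of $\ell$. The tree obeys the mass-transport identity
$\E\sum_{\ell'}F(\ell,\ell')=\E\sum_{\ell'}F(\ell',\ell)$ \cite{AL}.

Let us recall the 1RSB equations \cite{MR03,MPR}. Each link carries two
messages in $\{+,0,-\}$, namely $x_\ell$ from the spin and $u_\ell$
from the clause. Their laws $P_\ell$, $\Ph_\ell$ are even and are
functions of the subtrees they come from. We set
$\eta_\ell=P_\ell(x\ne0)$ and $\widehat\eta_\ell=\Ph_\ell(u\ne0)$, and
exclude the solution $\eta\equiv0$. Evenness lets us take $J=1$. A
clause sends the product of its other inputs. A spin sends the sign of
the sum of its other inputs, with the weight $\omega^{\min(n_+,n_-)}$.
Here $n_\pm$ count the inputs of each sign and $\omega=e^{-2\mu}$.

The laws of the messages around a spin, around a clause and on a link
are
\begin{equation}
\nu_{\rm s}\propto\omega^{E_{\rm s}}\prod\Ph_{\ell'}(u_{\ell'}),\quad
\nu_{\rm c}\propto\omega^{E_{\rm c}}\prod P_{\ell'}(x_{\ell'}),\quad
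\nu_\ell=\frac{\omega^{E_\ell}}{Z_\ell}P_\ell(x)\Ph_\ell(u)\,,
\end{equation}
where $E_{\rm s}=\min(n_+,n_-)$,
$E_{\rm c}=\mathbf{1}\{\prod x_{\ell'}=-1\}$ and
$E_\ell=\mathbf{1}\{xu=-1\}$. By the 1RSB equations, $\nu_\ell$ is a
marginal of both $\nu_{\rm s}$ and $\nu_{\rm c}$. The energy density is
an increasing affine function of
\begin{equation}
\varepsilon=\E\Big[\frac1d\nu_{\rm s}(E_{\rm s})
+\frac1p\nu_{\rm c}(E_{\rm c})-\nu_\ell(E_\ell)\Big].
\end{equation}

The instability of Refs.~\cite{MR03,MPR} is the proliferation of
changes in the messages. Its transfer matrices have a common positive
eigenvector, given in App.~\ref{app:corr}. A change that crosses a
clause acquires the product of the other $p-2$ values of $\eta$. One
that crosses a spin acquires $(\pi_0+\sqrt\omega\,\pi_1)/Z$. Here
$\pi_w$ is the total weight for the other $d-2$ inputs to sum to $w$,
and $Z$ normalizes the outgoing message. Let $\lambda(\ell\to\ell')$ be
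the product of these factors over the $|\ell-\ell'|$ nodes between two
links. Then
\begin{equation}
\Lambda=\limsup_{n\to\infty}
\Big[\E\sum_{|\ell-\ell'|=n}\lambda(\ell\to\ell')\Big]^{2/n}.
\end{equation}
For instance, $p=3$, $d=4$ and $\eta=1$ give
$\Lambda=12\omega/(1+3\omega)$. Hence $\mu_{\rm G}=\log3$, in agreement
with Table~1 of Ref.~\cite{MR03}.

We call a branch differentiable if the $\eta_\ell$ are differentiable
in $\mu$, if $\E[\dot\eta^2/\eta(1-\eta)]<\infty$ (with $0/0=0$), and
if $\varepsilon$ can be differentiated under $\E$. For fixed
connectivity this only asks that one function $\eta(\mu)$ be
differentiable.

Let $G_{\rm s}$, $G_{\rm c}$, $G_\ell$, $S_\ell$ and $\widehat S_\ell$
be the logarithmic derivatives of $\nu_{\rm s}$, $\nu_{\rm c}$,
$\nu_\ell$, $P_\ell$ and $\Ph_\ell$ with respect to $\log\omega$. Up to
constants,
\[
G_{\rm s}=E_{\rm s}+\sum\widehat S_{\ell'}\,,\qquad
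G_{\rm c}=E_{\rm c}+\sum S_{\ell'}\,,\qquad
G_\ell=E_\ell+S_\ell+\widehat S_\ell\,.
\]
Since the marginals agree for all $\mu$, the conditional mean of
$G_{\rm s}$ or $G_{\rm c}$ given $(x_\ell,u_\ell)$ is $G_\ell$. The
derivative of each $\nu(E)$ is $\Cov(E,G)$. We may replace $E$ by $G$
in these covariances, because the terms in $S$ and $\widehat S$ cancel
in $d\varepsilon$.

Let $G^\parallel_{\rm s}$ be the projection of $G_{\rm s}$, in
$L^2(\nu_{\rm s})$, on the sums of functions of single links. Let $V$
be the squared distance of $E_{\rm s}$ from such sums. We obtain
\begin{equation}
\frac{d\varepsilon}{d\log\omega}=\E\Big[\frac Vd\Big]
+\E\Big[\frac1d\Var\,G^\parallel_{\rm s}+\frac1p\Var\,G_{\rm c}
-\Var\,G_\ell\Big].
\label{deps}
\end{equation}
To prove (II) we show that the second term is nonnegative when
$\Lambda\le1$, and that the first is positive.

Fix $t<t_1<1$ and $K<\infty$. Call a link good if its spin has degree
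at most $K$, if the nonzero values of $P_\ell$ and $\Ph_\ell$ exceed
$1/K$, and if
\begin{equation}
\sum_{\ell'}t_1^{|\ell-\ell'|}\lambda(\ell\to\ell')\le K\,.
\label{good}
\end{equation}
For $\Lambda\le1$, almost every link is good when $K$ is large enough.
Consider the Hilbert space of even, centered functions $\chi_\ell(x,u)$
that depend on the tree seen from $\ell$ and vanish unless $\ell$ is
good, with $\|\chi\|^2=\E\Var\chi_\ell$. For good $\ell$, let
$(X\chi)_\ell$ be the conditional mean, given $(x_\ell,u_\ell)$, of the
sum of $\chi_{\ell'}$ over the other links of the same spin. Define $Y$
in the same way at the clause. Both operators are bounded and
self-adjoint, and
\begin{equation}
\<\chi,(1+X)\chi\>=\E\Big[\frac1d\Var\sum\chi_{\ell'}\Big]\ge0\,,\qquad
\<\chi,(1+Y)\chi\>=\E\Big[\frac1p\Var\sum\chi_{\ell'}\Big]\ge0\,.
\end{equation}

The operator $(XY)^n$ is a sum, over paths, of products of conditional
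expectations. We show in App.~\ref{app:corr} that the product along a
path between good links has norm at most
$C(K,\omega)\lambda(\ell\to\ell')$. Taking adjoints, the same bound
holds with $\ell$ and $\ell'$ exchanged. The Cauchy--Schwarz
inequality, mass transport and (\ref{good}) then give
$\|(XY)^n\|\le CKt_1^{-2n}$. It follows that the self-adjoint operator
\begin{equation}
Q_r=(1+rX)^{-1}+(1+rY)^{-1}-1=(1+rX)^{-1}(1-r^2XY)(1+rY)^{-1}
\end{equation}
is invertible for $0\le r\le t$. It is continuous in $r$ and $Q_0=1$,
so $Q_t>0$.

Let $G$ be the restriction of $G_\ell$ to good links, and take
$\chi=t(1+tX)^{-1}G$. Expanding
$\Var(G^\parallel_{\rm s}-\sum\chi_{\ell'})\ge0$ gives
\begin{equation}
\E\Big[\frac1d\Var\,G^\parallel_{\rm s}\Big]
\ge2\<G,\chi\>-\<\chi,(t^{-1}+X)\chi\>=t\<G,(1+tX)^{-1}G\>\,.
\end{equation}
Add the same bound for the clause. Since $Q_t>0$, the sum is at least
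$t\|G\|^2$. Letting $K\to\infty$ and then $t\to1$ shows that the second
term of (\ref{deps}) is nonnegative.

Now suppose that $V=0$ at a spin with $d\ge3$ whose inputs all have
$0<\widehat\eta<1$. After symmetrizing, we have
$E_{\rm s}=\sum\chi(x_{\ell'},u_{\ell'})$ for a single even function
$\chi$. The inputs $(0,\dots,0)$, $(+,\dots,+)$, $(+,+,0,\dots,0)$ and
$(+,0,\dots,0)$ show in turn that $\chi$ vanishes at $(0,0)$, $(+,+)$,
$(+,0)$ and $(0,+)$. Then $(+,-,0,\dots,0)$ requires $\chi(+,-)=1/2$,
while $(+,+,-,0,\dots,0)$ requires $\chi(+,-)=1$. So $V>0$ at every
such spin.

These spins have positive probability unless $\eta\in\{0,1\}$ almost
surely. In that case no message can be formed from a positive even
number of nonzero inputs. This forces $\eta\equiv1$ and all degrees to
be even, some being at least 4. At such a spin the inputs with
$n_-=0$, $1$ and $d/2$ require $\chi(+,+)=0$, $\chi(+,-)=1$ and
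$\chi(+,-)=1/2$. Again $V>0$, and (II) is proved.

At even fixed connectivity, a second branch leaves the solution
$\eta=1$ at $\mu_{\rm G}$ \cite{MR03}. Since $\eta=1$ is a stationary
point of the action for every $\mu$, we have
$\partial_\eta\varepsilon=0$ there. If the second branch has a finite
one-sided slope $d\eta/d\mu$, it therefore starts with the same
negative value of $d\varepsilon/d\mu$.

\section{Finite connectivity at finite temperature}
\label{sec:finite}

Let every spin have degree $d$, and put $\theta=\tanh\beta$ and
$k=(d-1)(p-1)$. The messages are now cavity magnetizations. Write
\[
x\oplus u=\frac{x+u}{1+xu}\,,\qquad
z(u_1,\dots,u_n)=\frac12\Big[\prod(1+u_i)+\prod(1-u_i)\Big],\qquad
P[a]=\int a\,dP\,.
\]
A 1RSB solution is a pair of even laws $P$, $\Ph$ \cite{MR04}. The law
$\Ph$ is that of $\theta x_1\cdots x_{p-1}$, with independent
$x_i\sim P$. The law $P$ is that of $u_1\oplus\dots\oplus u_{d-1}$,
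with independent $u_i\sim\Ph$, reweighted by $z^m$. Singling out one
input in each equation gives
\begin{equation}
\Ph[b]=\iint\Wh(d\tau)P(dx)\,b(\tau x)\,,\quad
P[a]=\iint W(dw)\Ph(du)\,(1+wu)^m\,a(w\oplus u)\,.
\end{equation}
Here $\Wh$ is the law of $\theta x_1\cdots x_{p-2}$, which is even
because $p\ge3$, and $W$ is a positive measure with compact support in
$(-1,1)$. Put $M(x)=w\oplus\tau x$ and $\zeta(x)=1+w\tau x$. In these
variables, the stability parameter of Ref.~\cite{MR04} is the spectral
radius $\Lambda$, on $C[-1,1]$, of
\begin{equation}
(La)(x)=k\iint W(dw)\Wh(d\tau)\,\zeta(x)^m\,M'(x)^2\,a(M(x))\,.
\end{equation}

We assume from now on that $\Lambda\le1$ and $P\ne\delta_0$. The
supports of $P$ and $\Ph$ are then infinite. Indeed, for $\tau\ne0$ the
map $M$ sends the support of $P$ injectively into itself, and it
strictly contracts the variable ${\rm atanh}\,x$.

The local laws are $\nu_{\rm s}\propto z^m\prod\Ph$,
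$\nu_{\rm c}\propto(1+\theta\prod x_i)^m\prod P$ and
$\nu_\ell=Z^{-1}(1+xu)^mP\Ph$. The quantities $\log z$ and
$\log(1+\theta\prod x_i)$ are the sums, over the links of the node, of
\begin{equation}
\varphi^0=\frac12\log(1-u^2)-\frac1{2d}\log[1-(x\oplus u)^2]
\quad\text{and}\quad\psi^0=\frac1p\log(1+xu)\,,
\end{equation}
respectively. With $\chi^0=\varphi^0+\psi^0-\log(1+xu)$, the Bethe
formula reads $-\beta f=d\,\nu_\ell(\chi^0)+{\rm const}$.

The argument of Sec.~\ref{sec:zero} meets two obstacles. Nothing is
known about the regularity of $P$, so we cannot control conditional
expectations in $L^2$. Also, the longitudinal and anomalous modes
\cite{WM,LMR} carry fewer than two factors $M'$, so $L$ does not bound
them term by term. We handle the first obstacle with spaces of analytic
functions, and the second with the sign of a quadratic form.

For $j=0,1$ let $\gamma=m-2j$, $P_j=(1-x^2)^jP$,
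$\Ph_j=(1-u^2)^j\Ph$, $W_j=(1-w^2)^jW$ and $\Wh_j=\tau^j\Wh$. On
functions of a link define
\begin{align}
\<\varphi,\psi\>&=\frac1Z\int P_j(dx)\Ph_j(du)\,(1+xu)^\gamma\,
\varphi\,\psi\,,\nonumber\\
X(\varphi,\varphi')&=\frac{d-1}Z\int W_j(dw)\Ph_j(du_1)\Ph_j(du_2)\,
z(w,u_1,u_2)^\gamma\nonumber\\
&\hspace{9em}\times\varphi(w\oplus u_2,u_1)\,
\varphi'(w\oplus u_1,u_2)\,,\label{forms}\\
Y(\psi,\psi')&=\frac{p-1}Z\int\Wh_j(d\tau)P_j(dx_1)P_j(dx_2)\,
(1+\tau x_1x_2)^\gamma\,\psi(x_1,\tau x_2)\,\psi'(x_2,\tau x_1)\,.
\nonumber
\end{align}
For $j=0$, the arguments of $X$ and $Y$ are first centered with respect
to $\nu_\ell$. For both values of $j$,
\begin{equation}
\<\chi,\chi\>+X(\chi,\chi)\ge0\,,\qquad
\<\chi,\chi\>+Y(\chi,\chi)\ge0\,.
\label{pos}
\end{equation}
For $j=0$ the left-hand sides equal
$\nu_\ell(\chi)^2+n^{-1}\Var\sum_\ell\chi(x_\ell,u_\ell)$, where the
sum runs over the $n=d$ or $p$ links of the node. For $j=1$, draw the
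spins as well, from their Bethe marginal given the messages. The
left-hand sides are then the mean squares of
$n^{-1/2}\sum_\ell(\sigma_\ell-x_\ell\oplus u_\ell)\chi(x_\ell,u_\ell)$.
To see this, note that the thermal variance of a spin is
\[
\frac{(1-x^2)(1-u^2)}{(1+xu)^2}
=\frac{(1-w^2)(1-u_1^2)(1-u_2^2)}{z(w,u_1,u_2)^2}\,,
\]
and that two spins of a clause have thermal covariance
$\tau(1-x_1^2)(1-x_2^2)/(1+\tau x_1x_2)^2$.

Fix $R\in(\theta,1)$. Let $H$ be the Hilbert space of real series
$\sum a_nx^n$ with $\sum a_n^2<\infty$, and $\Hh$ that of real series
$\sum b_nu^n$ with $\sum b_n^2R^{2n}<\infty$. Set
\begin{equation}
\cA=H\otimes\Hh\,,\qquad\cE=H\otimes\Hh^*\,,\qquad\cEh=H^*\otimes\Hh\,.
\end{equation}
An element $\varphi\in\cE$ is an analytic family of functionals
$\varphi_x\in\Hh^*$, and $\psi\in\cEh$ is an analytic family
$\psi_u\in H^*$. A function $\chi\in\cA$ is regarded as an element of
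$\cE$ by multiplying it by $\Ph_j(du)$, and of $\cEh$ by multiplying it
by $P_j(dx)$. Both embeddings have dense range, since the supports are
infinite. Note that $\varphi^0,\psi^0,\chi^0\in\cA$.

Every real power of $1+xu$ acts invertibly on these spaces. Hence
$\<\cdot,\cdot\>$ extends to a perfect pairing of $\cE$ with $\cEh$.
The forms $X$ and $Y$ extend to compact forms on $\cE$ and $\cEh$, see
App.~\ref{app:index}. On triples
$v=(\varphi,\psi,\chi)\in\cE\oplus\cEh\oplus L^2(P_j\otimes\Ph_j)$
consider
\begin{equation}
B_t(v,v)=2\<\varphi,\psi\>-\<\chi,\chi\>-tX(\varphi,\varphi)
-tY(\psi,\psi)\,,\qquad0\le t\le1\,.
\end{equation}
Let $\cN$ be the closure of the triples $(\varphi,\psi,\varphi+\psi)$
with $\varphi,\psi\in\cA$. By (\ref{pos}), $B_t\le0$ on $\cN$ for all
$t$. We use the following lemma, in the spirit of the theory of
indefinite inner products \cite{Bognar}.

\medskip\noindent{\bf Lemma.} {\em Let $B_t=B_0-tC$ be bounded symmetric
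forms on a Hilbert space, with $B_0$ invertible and $C$ compact. Let
$\cN$ be a closed subspace on which $B_t\le0$ for $0\le t\le1$. Assume
that
\begin{itemize}
\item[(i)] $\cN$ projects onto the whole negative spectral subspace of
$B_0$;
\item[(ii)] for $0<t<1$, $B_0$ is negative definite on $\ker B_t$.
\end{itemize}
Then $\ker B_t=0$ for $t<1$. If moreover $\cK=\ker B_1$ satisfies
$\cN\cap\cK=0$, then $B_0\ge0$ on $\cK$, and every $v$ with
$B_1(v,\cN)=0$ and $B_1(v,v)\le0$ belongs to $\cN+\cK$.}
\medskip

The lemma is proved, and (i) is checked, in App.~\ref{app:index}. To
describe the kernels we need one more notation. For $j=0$ and $\chi$ in
$\cE$, $\cEh$ or $L^2$, let
$\Gamma_\chi(a,b)=\<(1+xu)^{2-m}a(x)b(u),\chi\>$. This bilinear form on
$H\times\Hh$ determines $\chi$. In App.~\ref{app:modes} we use
$\Lambda\le1$ to derive the following properties of a nonzero
$v=(\varphi,\psi,0)\in\ker B_t$.
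\begin{itemize}
\item[(a)] If $\psi_u$ does not depend on $u$, then $B_0(v,v)<0$.
\item[(b)] If $j=1$ and $t<1$, then $\psi_u$ does not depend on $u$.
\item[(c)] If $j=0$, $t<1$ and $\psi_u$ depends on $u$, then the form
$B_t$ with $j=1$ has a nonzero kernel.
\item[(d)] If $j=0$ and $t=1$, then $\Gamma_\varphi$ and $\Gamma_\psi$
have finite rank, and $v\notin\cN$.
\end{itemize}

We apply the lemma twice. For $j=1$, properties (a) and (b) give (ii),
so there is no kernel for $t<1$. This rules out an anomalous
instability. For $j=0$, hypothesis (ii) now follows from (a) and (c),
and $\cN\cap\cK=0$ by (d). All the conclusions of the lemma thus hold
for $j=0$, which we take from now on.

Consider a curve of solutions along which $m$ and $P[a]$ are
differentiable for every smooth $a$, with velocity
$(\dot m,\dot P)\ne0$. The derivatives of $P$ and $\Ph$ are
distributions, with compact supports inside the discs $|x|<1$ and
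$|u|<R$. Define $v=(\varphi,\psi,\chi)$ by
\begin{equation}
\varphi=\dot m\varphi^0+1\otimes\dot{\Ph}-c_1\,,\qquad
\psi=\dot m\psi^0+\dot P\otimes1-c_2\,,\qquad
\chi=\dot m\chi^0-c_3\,,
\end{equation}
where the constants make the three means vanish. For $g\in\cA$ we can
differentiate $\nu_\ell(g)$ directly, or as a marginal of
$\nu_{\rm s}$, or as a marginal of $\nu_{\rm c}$. The three results are
\begin{equation}
\<g,\varphi\>+\<g,\psi\>-\<g,\chi\>
=\<g,\varphi\>+X(g,\varphi)=\<g,\psi\>+Y(g,\psi)\,.
\label{response}
\end{equation}
Therefore $B_1(v,v')=\<\chi,\varphi'\>+\<\chi,\psi'\>-\<\chi,\chi'\>$
for all $v'=(\varphi',\psi',\chi')$. Using (\ref{response}) with
$g=\chi$, we get
\begin{equation}
B_1(v,\cN)=0\,,\qquad B_1(v,v)=-\frac\beta d\,\dot m\dot f\,.
\end{equation}

If $\dot m=0$, then $v\in\cK$, and $\psi_u=\dot P-c_2P$ is nonzero and
independent of $u$. Property (a) contradicts $B_0\ge0$ on $\cK$. So
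there is no spinodal.

If $\dot m\ne0$ and $\dot m\dot f\ge0$, the lemma gives $v\in\cN+\cK$.
The form $\Gamma_\varphi+\Gamma_\psi-\Gamma_\chi$ vanishes for triples
in $\cN$, so by (d) it has finite rank for $v$. On the other hand, up
to terms of finite rank it equals
\begin{equation}
\frac{\dot m}Z\iint P(dx)\Ph(du)\,(1+xu)^2\log(1+xu)\,a(x)b(u)\,.
\end{equation}
An analytic kernel that has finite rank on two infinite compact sets
has finite rank identically. But the matrix of Taylor coefficients of
$(1+xu)^2\log(1+xu)$ is diagonal, with infinitely many nonzero entries.
This contradiction shows that $\dot m\dot f<0$, and proves (III).

The spin-flip symmetry of the laws of the messages was used in both
diluted cases. Whether (\ref{main}) holds without it, as in random
$K$-SAT, remains open. So does the case of fluctuating connectivity at
$T>0$.

\appendix
\section{Correlations along a path at zero temperature}
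\label{app:corr}

Let $\kappa(w,u)=\omega$ if $wu<0$, and $\kappa(w,u)=1$ otherwise. To a
function $\chi$ of a link associate
\[
\widetilde\chi(x,y)=\frac1{Z_\ell}\sum_u\Ph_\ell(u)\kappa(u,y)\chi(x,u),
\qquad
\widehat\chi(u,v)=\frac1{Z_\ell}\sum_xP_\ell(x)\kappa(x,v)\chi(x,u).
\]
Let $\chi_2$ be a function of the link $\ell_2$, and $\chi_1$ its
conditional mean given an adjacent link $\ell_1$. Using
$\kappa(w,u)\kappa(w+u,v)=\kappa(w,v)\kappa(w+v,u)$, one finds across a
spin and across a clause, respectively,
\begin{align}
\widehat\chi_1(u,v)&=\frac1Z\sum_w\pi_w\,\kappa(w,v)\,
\widetilde\chi_2\big(\sgn(w+u),\sgn(w+v)\big)\,,\label{spinmap}\\
\widetilde\chi_1(x,y)&=\sum_\tau{\rm Prob}(\tau)\,
\widehat\chi_2(\tau x,\tau y)\,.\label{clausemap}
\end{align}
Here $\tau$ is the product of the other $p-2$ inputs, and
$Z=(1-\widehat\eta_{\ell_1})Z_0+\widehat\eta_{\ell_1}Z_1$ with
$Z_v=\sum_w\pi_w\kappa(w,v)$. (On messages of probability zero,
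$\chi_1$ is defined so that these formulae hold.)

If $\chi$ is even and centered, then $\widetilde\chi(x,y)$ is a
multiple of $|y|-\eta$ plus a function that vanishes on the diagonal.
The same holds for $\widehat\chi$, with $|v|-\widehat\eta$. The two
parts evolve separately.

On functions that vanish on the diagonal, (\ref{spinmap}) and
(\ref{clausemap}) are the nonnegative $6\times6$ matrices that
propagate changes of the messages. Direct substitution shows that
\begin{equation}
\Delta(\pm,0)=1\,,\qquad\Delta(0,\pm)=\sqrt\omega\,,\qquad
\Delta(\mp,\pm)=1+\sqrt\omega
\end{equation}
is a positive eigenvector of both. The eigenvalues are
$(\pi_0+\sqrt\omega\,\pi_1)/Z$ and ${\rm Prob}(\tau\ne0)$.

The coefficient of the diagonal part is multiplied by
${\rm Prob}(\tau\ne0)$ at a clause, and by
$(\pi_0Z_1-\omega\pi_1Z_0)/Z^2$ at a spin. Since
$Z\ge Z_1\ge\frac12(1+\omega)Z_0\ge\sqrt\omega\,Z_0$, the last factor
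lies between $-\sqrt\omega\,\pi_1/Z$ and $\pi_0/Z$.

At the end of a path, both parts are therefore bounded by
$C(\omega)\lambda(\ell\to\ell')\max|\chi|$. The $3\times3$ matrix
$\kappa$ has determinant $-(1-\omega)^2\ne0$, so the transform can be
inverted. On good links the maximum norm and the $L^2$ norm are
comparable. This gives the bound used in Sec.~\ref{sec:zero}.

\section{The index lemma and its hypotheses}
\label{app:index}

{\em Proof of the lemma.} Zero is not in the essential spectrum of
$B_t$. Let $\Pi_t^\delta$ be the spectral projection of $B_t$ on
$(-\infty,\delta]$. On any subspace where $B_t\le0$, the map $\Pi^0_t$
is bounded below. Let $c(t)\ge0$ be the codimension of $\Pi^0_t\cN$ in
the range of $\Pi^0_t$. Then $c(0)=0$, and $\cN$ can be enlarged by at
most $c(t)$ dimensions while keeping $B_t\le0$.

Fix $t_0$ and a small $\delta>0$. Near $t_0$ the projection
$\Pi^\delta_t$ is norm continuous. By stability of the index
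\cite[Ch.~IV]{Kato}, the codimension of $\Pi^\delta_t\cN$ in the range
of $\Pi^\delta_t$ is locally constant. Thus
\begin{equation}
c(t_0)=c(t)+n_+(t)\,,
\label{index}
\end{equation}
where $n_+(t)$ counts the eigenvalues of $B_t$ in $(0,\delta]$. In
particular $c$ is constant as long as there is no kernel. We also have
$B_t=(t/t_0)B_{t_0}+(1-t/t_0)B_0$. To first order, the small
eigenvalues of $B_t$ are therefore $1-t/t_0$ times those of $B_0$
restricted to $\ker B_{t_0}$.

Suppose that the first kernel occurs at $t_0<1$. By (ii), $n_+=0$ just
before $t_0$, so $c(t_0)=0$. Just after $t_0$ we have $n_+>0$, and
(\ref{index}) would make $c$ negative. So there is no kernel, and
$c=0$, on $[0,1)$.

At $t_0=1$, Eq.~(\ref{index}) gives $c(1)\le\dim\cK-n_-$, where $n_-$
counts the negative eigenvalues of $B_0$ restricted to $\cK$. But
$B_1\le0$ on $\cN\oplus\cK$, so $c(1)\ge\dim\cK$. Hence $n_-=0$, and
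$\cN\oplus\cK$ cannot be enlarged while keeping $B_1\le0$. This gives
the last assertion.

{\em Hypothesis (i).} Multiply the three components of $v$ by
$(1+xu)^{\gamma/2}$, and use the Hilbert norm of the result. This
removes the weight from $B_0$ and leaves $\cN$ unchanged. The form
$P_j[aa']$ is compact and positive on $H$, so $H$ has an orthonormal
basis $a_n$ that is also orthogonal in $L^2(P_j)$. Choose $b_{n'}$ in
$\Hh$ likewise. The products $a_nb_{n'}$ form an orthogonal basis of
each of $\cE$, $\cEh$ and $L^2$, and $B_0$ splits into $3\times3$
blocks of signature $(+,-,-)$. In each block $\cN$ contains a negative
plane, which projects onto the negative eigenspace. The projection of
$\cN$ is thus dense in the negative spectral subspace. It is also
closed, which proves (i).

{\em Compactness.} The composition operators
$a\mapsto a(w\oplus\cdot)$ from $H$ to $\Hh$, and
$b\mapsto b(\tau\,\cdot)$ from $\Hh$ to $H$, are compact, because each
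underlying map sends one closed disc into the interior of the other.
They are norm continuous in $w$ and $\tau$. At fixed $w$ or $\tau$, and
without its weight, each of the forms $X$, $Y$ is the tensor product of
such an operator with its transpose, up to exchanging the two factors.
The weights $z(w,u_1,u_2)^\gamma$ and $(1+\tau x_1x_2)^\gamma$ have
absolutely convergent power series on $|u_i|\le R$ and $|x_i|\le1$, so
they preserve compactness. So do the integration and the centering.

\section{Zero modes at finite temperature}
\label{app:modes}

A vector of $\ker B_t$ has $\chi=0$ and satisfies
$\<\varphi',\psi\>=tX(\varphi',\varphi)$ and
$\<\varphi,\psi'\>=tY(\psi,\psi')$ for all $\varphi',\psi'$. For $j=0$,
constant test functions show that $\varphi$ and $\psi$ are centered.
Testing against $(1+xu)^{-\gamma}a(x)b(u)$ and using analyticity gives
\begin{align}
\psi_u[a]&=t(d-1)\int W_j(dw)\,
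\varphi_{w\oplus u}\big[(1+w\,\cdot)^\gamma a(w\oplus\cdot)\big]\,,
\label{zm1}\\
\varphi_x[b]&=t(p-1)\int\Wh_j(d\tau)\,
\psi_{\tau x}\big[b(\tau\,\cdot)\big]\,.\label{zm2}
\end{align}
For $j=1$ these equations are equivalent to $v\in\ker B_t$.

{\em Proof of (a).} If $\psi_u=\psi$ is constant, then
\begin{equation}
B_0(v,v)=2tY(\psi,\psi)=\frac{2t(p-1)}Z
\sum_{n\ge0}\binom\gamma n\Wh[\tau^{n+j}]\,\psi[x^n]^2\,.
\label{signature}
\end{equation}
Only terms with $n+j$ even contribute. For $j=1$ their coefficients are
all negative, since $\gamma<0$.

For $j=0$ the coefficients with $n=2,4,\dots$ are negative, since
$0<m<1$. Call them $-y_n$. We have $Z=1-\sum y_nP[x^n]^2$, and the
centering reads $\psi[1]=\sum y_nP[x^n]\psi[x^n]$. By the
Cauchy--Schwarz inequality, the sum in (\ref{signature}) is at most
$-Z\sum y_n\psi[x^n]^2$.

In both cases $B_0(v,v)\le0$, and equality requires $\psi[x^n]=0$
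whenever $n+j$ is even. Equation (\ref{zm2}) then gives $\varphi=0$,
and (\ref{zm1}) gives $\psi=0$. This proves (a).

\medskip
The other three properties rest on one fact: {\em if $n=3-j$, or if
$n=2-j$ and $t<1$, then for all $a\in H$}
\begin{equation}
\Omega^{(n)}_u[a]\equiv\partial_u^n\,\psi_u\big[(1+ux)^{n-1}a\big]=0\,.
\label{poly}
\end{equation}
To prove it, eliminate $\varphi$ from (\ref{zm1})--(\ref{zm2}) and
iterate $r$ times:
\begin{equation}
\psi_u[a]=(t^2k)^r\int\psi_{M_*(u)}\big[\zeta^m(M')^j\,a\circ M\big]\,.
\label{iter}
\end{equation}
The integral is over $r$ pairs $(w_i,\tau_i)$ with weights $W\Wh$. Now
$M=M_1\circ\dots\circ M_r$, and $M_*$ is the composition, in the
opposite order, of the maps $u\mapsto\tau_i(w_i\oplus u)$. The affine
functions $\zeta(x)$ and $\zeta_*(u)$ are the products of the factors
$1+w_i\tau_ix$ and $1+w_iu$ along the two orbits. By induction on $r$,
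\begin{equation}
\zeta(x)\,[1+uM(x)]=\zeta_*(u)\,[1+xM_*(u)]\,,\qquad
\zeta^2M'=\zeta_*^2M_*'=\prod_i\tau_i(1-w_i^2)\,.
\label{dual}
\end{equation}
For a M\"obius map $M_*$ with denominator $\zeta_*$, Bol's identity
\cite{Bol} states that
$\partial^n[\zeta_*^{n-1}F\circ M_*]=\zeta_*^{n-1}(M_*')^nF^{(n)}\circ
M_*$. Combining it with (\ref{iter}) and (\ref{dual}) gives
\begin{equation}
\Omega^{(n)}_u[a]=(t^2k)^r\int\zeta_*(u)^{n-1}M_*'(u)^n\;
\Omega^{(n)}_{M_*(u)}\big[\zeta^{m-n+1}(M')^j\,a\circ M\big]\,.
\label{omega}
\end{equation}

Take $x$ complex with $|x|\le1$, and $u\in[-\theta,\theta]$. Both
brackets in (\ref{dual}) have modulus between $1-\theta$ and
$1+\theta$. So $|\zeta(x)|$ and $\zeta_*(u)$ are comparable to
$\zeta(0)$, and $|M'(x)|$ and $|M_*'(u)|$ to $|M'(0)|$, uniformly in
$r$. Next, $M$ maps the unit disc into a fixed smaller disc, so
$\sup|a\circ M|\le C\|a\|$. Finally $|M'(0)|\le\theta^r$, because each
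step contracts ${\rm atanh}\,x$ by a factor $\theta$ or less. Hence
$\Omega=\sup_{|u|\le\theta}\|\Omega^{(n)}_u\|$ satisfies
\begin{equation}
\Omega\le C\,t^{2r}\,\theta^{r(n+j-2)}\,(L^r1)(0)\;\Omega\,.
\end{equation}
Since $\Lambda\le1$, the prefactor tends to zero in both of the stated
cases. This proves (\ref{poly}).

{\em Proof of (b).} This is (\ref{poly}) with $j=n=1$.

{\em Proof of (c).} With $j=0$ and $n=2$ we get
$\psi_u[(1+ux)a]=\alpha_0[a]+u\alpha_1[a]$ for some
$\alpha_0,\alpha_1\in H^*$. It follows that
\[
\Omega^{(1)}_u[a]=\varrho\big[a/(1+ux)^2\big]\,,\qquad
\varrho[a]=\alpha_1[a]-\alpha_0[xa]\,,
\]
and $\varrho\ne0$ if $\psi_u$ depends on $u$. Take $n=r=1$ and $u=0$ in
(\ref{omega}). Since $M_*'(0)/(1+xM_*(0))^2=M'(x)$, we find
$\varrho[a]=t^2k\int\varrho[\zeta^mM'\,a\circ M]$. This is
Eq.~(\ref{iter}) for $j=1$ and the constant family $\varrho$. Together
with (\ref{zm2}) it defines the required zero mode.

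{\em Proof of (d).} With $j=0$ and $n=3$, $\psi_u[(1+ux)^2a]$ is a
polynomial in $u$ of degree at most two. By (\ref{zm2}), the same is
true of $\varphi_x[(1+xu)^2b]$ as a function of $x$. Therefore
\[
\Gamma_\psi(a,b)=\sum_{n=0}^2\alpha_n[a]\,\Ph[u^nb]\,,\qquad
\Gamma_\varphi(a,b)=\sum_{n=0}^2P[x^na]\,\widehat\alpha_n[b]
\]
for suitable functionals $\alpha_n$, $\widehat\alpha_n$, and both forms
have finite rank.

Suppose that $v\in\cN$, so that $\Gamma_\psi=-\Gamma_\varphi$. The
functionals $\Ph[u^n\,\cdot]$ are linearly independent, so each
$\alpha_n$ is a combination of the $P[x^{n'}\cdot]$. Thus
$\psi=-\varphi=q(x,u)/(1+xu)^2\in\cA$ for a polynomial $q$. The
zero-mode equation gives $\<\psi,\psi\>+Y(\psi,\psi)=0$. By the formula
following (\ref{pos}), the sum of $\psi$ over the links of a clause
vanishes almost surely. The denominators are the same on all these
links, and $P$ has infinite support, so
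\[
\sum_{i=1}^pq\Big(x_i,\;\theta\prod_{i'\ne i}x_{i'}\Big)=0
\]
identically. For $p\ge3$, distinct monomials of $q$ produce distinct
monomial symmetric polynomials in this sum. Hence $q=0$ and $v=0$,
contrary to assumption.

\begin{thebibliography}{99}
\bibitem{Monasson} R.~Monasson, Phys. Rev. Lett. {\bf 75}, 2847 (1995).
\bibitem{Gardner} E.~Gardner, Nucl. Phys. B {\bf 257}, 747 (1985).
\bibitem{MR03} A.~Montanari and F.~Ricci-Tersenghi, Eur. Phys. J. B
{\bf 33}, 339 (2003), cond-mat/0301591.
\bibitem{CK} L.~F.~Cugliandolo and J.~Kurchan, Phys. Rev. Lett.
{\bf 71}, 173 (1993).
\bibitem{CS} A.~Crisanti and H.-J.~Sommers, J. Phys. I France {\bf 5},
805 (1995).
\bibitem{MPR} A.~Montanari, G.~Parisi and F.~Ricci-Tersenghi, J. Phys. A
{\bf 37}, 2073 (2004), cond-mat/0308147.
\bibitem{MR04} A.~Montanari and F.~Ricci-Tersenghi, Phys. Rev. B
{\bf 70}, 134406 (2004), cond-mat/0401649.
\bibitem{CLR} A.~Crisanti, L.~Leuzzi and T.~Rizzo, Phys. Rev. B
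{\bf 71}, 094202 (2005), cond-mat/0406649.
\bibitem{Rizzo} T.~Rizzo, Phys. Rev. E {\bf 88}, 032135 (2013),
arXiv:1305.2070.
\bibitem{Zhou} Y.~Zhou, {\em On the Gardner transition in the Ising pure
$p$-spin glass II}, arXiv:2608.06523.
\bibitem{BSZ} Z.~Bartha, N.~Sun and Y.~Zhang, {\em Breaking of 1RSB in
random MAX-NAE-SAT}, arXiv:1904.08891.
\bibitem{Talagrand} M.~Talagrand, J. Stat. Phys. {\bf 126}, 837 (2007).
\bibitem{NH} T.~Nakajima and K.~Hukushima, {\em Large deviation property
of free energy in $p$-body Sherrington--Kirkpatrick model},
arXiv:0802.1302.
\bibitem{MM} M.~M\'ezard and A.~Montanari, {\em Information, Physics,
and Computation} (Oxford University Press, 2009).
\bibitem{WF} Y.~Watanabe and K.~Fukumizu, {\em Graph zeta function in
the Bethe free energy and loopy belief propagation}, arXiv:1002.3307.
\bibitem{AL} D.~Aldous and R.~Lyons, Electron. J. Probab. {\bf 12}, 1454
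(2007).
\bibitem{WM} M.~Weigt and R.~Monasson, Europhys. Lett. {\bf 36}, 209
(1996), cond-mat/9608149.
\bibitem{LMR} C.~Lucibello, F.~Morone and T.~Rizzo, {\em One-dimensional
disordered Ising models by replica and cavity methods}, arXiv:1401.5052.
\bibitem{Bognar} J.~Bogn\'ar, {\em Indefinite Inner Product Spaces}
(Springer, 1974).
\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators}
(Springer, 1976).
\bibitem{Bol} G.~Bol, Abh. Math. Sem. Univ. Hamburg {\bf 16}, 1 (1949).
\end{thebibliography}

\end{document}
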